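\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cor}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}

\begin{document}

\title{The cyclic open-closed map, connections and angle forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
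This paper gives a short proof of a theorem of Hugtenburg: the cyclic open-closed map, from the negative cyclic homology of the bulk-deformed Fukaya algebra of a Lagrangian to quantum cohomology, respects the connections in the bulk directions and in the $u$-direction. We obtain the required chain homotopy by inserting two angles into the integrals which define the open-closed map. Neither horocyclic moduli spaces nor an Euler-graded deformation are needed.
\end{abstract}

\tableofcontents

\section{Introduction}
Homological mirror symmetry \cite{Kon95} is expected to imply enumerative mirror symmetry. The route taken by Ganatra-Perutz-Sheridan \cite{GPS} compares two connections: the Gauss-Manin connection on the cyclic homology of the Fukaya category \cite{Ge}, and the quantum connection \cite{Dub}. Both extend to the direction of the equivariant parameter $u$, the first by \cite{KKP}. The comparison is made by the cyclic open-closed map, and the main task is to show that this map is horizontal.

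\subsection{Formal TE-structures}
Let $\Lambda$ be the Novikov ring and $R$ a $\ZZ/2$-graded power series ring over $\Lambda$. We use the terminology of \cite{Hug}.

\begin{defi}
A \emph{pre-TE-structure} over $R$ is a $\ZZ/2$-graded $R[[u]]$-module with a flat connection, such that $\nabla_v$ has at most a simple pole at $u=0$ for $v\in Der_\Lambda R$, and $\nabla_{\partial_u}$ has at most a double pole. A \emph{morphism} is an $R[[u]]$-linear map commuting with these operators.
\end{defi}

\subsection{Cyclic open-closed map}
Our aim is a new proof of the following result.

\begin{thm}[{\cite[Theorem~1.7]{Hug}}, see Theorem \ref{main}]\label{intro thm}
Let $L$ be a closed, oriented, relatively spin Lagrangian in a closed symplectic manifold $X$, carrying a $U(\Lambda)$-local system. Suppose that Assumptions \ref{assumptions} hold for some $J$. Then the bulk-deformed Fukaya algebra $CF^*(L,L)$ is a curved, filtered $A_\infty$-algebra over $R=\Lambda[[H^*(X)]]$, and it has a cyclic open-closed map
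\[
\OC^-:HC^-_*(CF^*(L,L))\rightarrow QH^*(X;R)[[u]].
\]
This map is a morphism of pre-TE-structures over $R$.
\end{thm}

The algebra, the map and the connections are those of \cite{Hug}, and the hypotheses made there imply ours (Remark \ref{comparison}). The algebra itself was constructed by Solomon-Tukachinsky \cite{ST}. Cyclic open-closed maps appear in \cite{FOOO} and \cite{Ga}, and Giterman-Solomon-Tukachinsky \cite{GST} construct one in the present setting using currents.

Hugtenburg, following an argument of Ganatra-Perutz-Sheridan, builds a chain homotopy from disks with three marked points on a horocycle. These new moduli spaces have four kinds of boundary, each of which has to be identified and oriented. The $u$-direction is then reached through an Euler-graded deformation over a larger ring. Compatibility with Getzler's connection has since been proved in other settings by Ganatra-Sheridan \cite{GS} and Pomerleano-Seidel \cite{PS}, again with auxiliary families of domains. Those papers achieve regularity by perturbation, and we make no claim about their settings.

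\subsection{Angle forms}
We use only the ordinary moduli spaces of disks. Put the first interior marked point at $0$ and the zeroth boundary marked point at $1$. A second interior point $w_2$ then gives a closed one-form $\theta=\frac{1}{2\pi}d\arg w_2$, and a further boundary point has an angle $\tau\in[0,1]$. Stokes' theorem, applied once with the weight $\theta$ and once with the weight $\tau$, accounts for two of the three terms we have to compare:
\begin{itemize}
\item the residue of $\theta$ at $w_2=0$ gives the quantum product;
\item the boundary value $\tau=1$ gives the cap product in Getzler's connection.
\end{itemize}
The third term, the derivative of $\OC^-$, appears when Connes' operator moves the zeroth point once around the circle. The outcome is a single identity, Proposition \ref{structure}. It holds for every closed form on $X$, so we can apply it to a representative of the Euler field. This treats the $u$-direction without changing the coefficient ring.

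Angle forms as weights in Stokes' theorem come from Kontsevich \cite{Kon03} and Shoikhet \cite{Sho}. Our treatment of Connes' operator follows Willwacher \cite{Wil} and Cattaneo-Felder \cite{CF}. An identity of the same shape as Proposition \ref{structure} underlies \cite{Hug}. Its analogue in deformation quantisation was proved earlier by Cattaneo-Felder-Willwacher \cite{CFW}, using constrained configuration spaces. That the grading and the divisor axiom control the $u$-direction is taken from \cite{Hug}; see also \cite{OS}. What we add is the homotopy built from $\theta$ and $\tau$, and the direct deduction of the theorem from it.

\subsection{Outline of the paper}
Section \ref{algebra} recalls the connection on cyclic homology. In Section \ref{geometry} we define the open-closed map, state the structure equation, and deduce Theorem \ref{intro thm}. Section \ref{analysis} proves the structure equation. We quote Getzler's homotopy formula and the foundations in \cite{ST} and \cite[Chapter~8]{FOOO}. No result of \cite{Hug} is used.

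\section{TE-structure on cyclic homology}\label{algebra}
\subsection{Coefficient rings}
Let $\Lambda$ be the ring of series $\sum c_iQ^{\lambda_i}$ with $c_i\in\CC$ and $0\leq\lambda_i\to\infty$, and let $U(\Lambda)$ be its group of units. Let $R=\Lambda[[t_1,\dots,t_m]]$, where each variable is even or odd. Give $Q^\lambda$ valuation $\lambda$ and $t_i$ valuation $1$. Direct sums and tensor products are completed for this valuation. We write $|a|$ for the total parity of $a$, and $|a|'=|a|-1$.

\begin{remark}\label{parity}
All our constructions commute with adjoining variables to $R$. Multiplying an argument by a new odd variable changes its parity and loses no information. Hence an identity which is multilinear according to the Koszul rule needs checking for only one choice of parities. This is the `even rules' principle of \cite{DM}.
\end{remark}

\subsection{Hochschild invariants}
Let $A=V\otimes_\CC R$ be a curved, filtered $A_\infty$-algebra with operations $\m=(\m_k)_{k\geq0}$ and strict unit $1\in V$. Our convention is $\m_2(1,a)=a=(-1)^{|a|}\m_2(a,1)$. A \emph{word} is a tensor $\al=a_0[a_1|\dots|a_k]\in A[1]^{\otimes(k+1)}$. The reduced Hochschild complex $CC_*(A)$ is spanned by words, modulo those with $a_j=1$ for some $j\geq1$.

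A cochain $\phi$ is a sequence of multilinear maps $A[1]^{\otimes k}\to A[1]$, $k\geq 0$. Its parity will always mean its parity as such a map, so $\m$ is odd. It is \emph{reduced} if it vanishes whenever an input is $1$. Write $\phi\circ\psi$ for the sum of all insertions of $\psi$ into $\phi$, and $[\phi,\psi]$ for the graded commutator of this product. Set
\begin{align}
\LL_\phi\al&=\sum\pm\phi(a_{j+1},\dots,a_k,a_0,\dots,a_i)[a_{i+1}|\dots|a_j]
+\sum\pm a_0[a_1|\dots|\phi(\dots)|\dots|a_k],\label{Lie}\\
B\al&=\sum\pm1[a_{i+1}|\dots|a_k|a_0|\dots|a_i],\notag\\
b^{1,1}(\phi)\al&=\sum\pm\m(a_{j+1},\dots,\phi(\dots),\dots,a_k,a_0,\dots,a_i)[a_{i+1}|\dots|a_j],\notag\\
B^{1,1}(\phi)\al&=\sum\pm1[a_{i+1}|\dots|\phi(\dots)|\dots|a_k|a_0|\dots|a_i].\notag
\end{align}
Here $\phi(\dots)$ absorbs a block of consecutive letters, possibly empty, which does not contain $a_0$. Each sign is the Koszul sign for permuting the symbols $\phi,a_0,\dots,a_k$, with $a_j$ of parity $|a_j|'$. In particular, all signs are $+$ when every $a_j$ is odd.

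Put $b=\LL_\m$ and $i\{\phi\}=b^{1,1}(\phi)+uB^{1,1}(\phi)$. Negative cyclic homology $HC^-_*(A)$ is the homology of $(CC_*(A)[[u]],b+uB)$. In these conventions, Getzler's Cartan homotopy formula reads as follows.

\begin{prop}[{\cite[Theorem~2.2]{Ge}}]\label{Cartan}
For a reduced cochain $\psi$ we have $i\{[\m,\psi]\}+u\LL_\psi=-[b+uB,i\{\psi\}]$.
\end{prop}

\begin{defi}[\cite{Ge}, \cite{KKP}]
The pre-TE-structure on $HC^-_*(A)$ is induced by
\begin{equation}\label{GGM}
\nabla_v=v-(-1)^{|v|}u^{-1}i\{v(\m)\},\qquad
\nabla_{u\partial_u}=u\partial_u+\tfrac12\Gamma+\tfrac12u^{-1}i\{\m'\}.
\end{equation}
Here $v\in Der_\Lambda R$ acts on coefficients, $\Gamma$ multiplies $a_0[a_1|\dots|a_k]$ by $-k$, and $\m'_k=(2-k)\m_k$.
\end{defi}

\section{Cyclic open-closed map respects connections}\label{geometry}
\subsection{Regularity assumptions}\label{regularity}
Let $(X^{2n},\omega)$ and $L$ be as in Theorem \ref{intro thm}, and let $J$ be $\omega$-tame. The relative spin structure $\s$ has a background class $w_\s\in H^2(X;\ZZ/2)$. For $\beta\in H_2(X,L)$ put $T^\beta=Q^{\omega(\beta)}hol(\partial\beta)$, where $hol$ is the holonomy of the local system. The Maslov index $\mu(\beta)$ is even, since $L$ is oriented.

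Write $\MM_{l+1}(\beta)$ for the space of stable spheres, with evaluation maps $ev_0,\dots,ev_l$. For $k\geq0$, write $\MM_{k+1,l}(\beta)$ for the space of stable disks with interior points $w_1,\dots,w_l$ and boundary points $z_0,\dots,z_k$, which we label \emph{clockwise}. Let $evb_0$ be evaluation at $z_0$. We have
\begin{equation}\label{dim}
\dim\MM_{k+1,l}(\beta)=n+\mu(\beta)+k+2l-2.
\end{equation}

Suppose $l\geq1$. One disk component of a stable map contains $w_1$, or carries the tree of spheres containing $w_1$. Collapse the other components onto their points of attachment to this disk. This gives a map $\kappa$ from the domain to the unit disk $D$, which we normalise by $\kappa(w_1)=0$ and $\kappa(z_0)=1$. For $l\geq2$ we obtain the forgetful map
\[
f=\kappa(w_2):\MM_{k+1,l}(\beta)\to D.
\]

\begin{assumptions}\label{assumptions}\leavevmode
\begin{enumerate}
\item The spaces $\MM_{l+1}(\beta)$ are smooth orbifolds, on which $ev_0$ is a proper submersion.
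\item The spaces $\MM_{k+1,l}(\beta)$ are smooth orbifolds with corners, on which $evb_0$ is a proper submersion.
\item The map $f$ is smooth. Each of its zeros has a chart $U\times Y$, with $U\subset\CC^r$ open and $Y$ a manifold with corners, in which $f=\zeta_1\cdots\zeta_r$ is the product of the coordinates on $U$.
\end{enumerate}
\end{assumptions}

As in \cite{ST} and \cite{Hug}, smoothness of the moduli spaces has its usual meaning: stable maps are regular, and neighbourhoods of nodal maps are described by gluing. Thus each boundary node contributes $1$ to the codimension of a stratum, and each interior node contributes $2$.

\begin{remark}\label{comparison}
The hypotheses of \cite{Hug} are (1), (2), and two conditions on the horocyclic spaces $I\times_D\MM_{k+1,l}(\beta)$, where $I\subset D$ is an arc with an endpoint at $0$. These spaces are defined and oriented there as fibre products of orbifolds with corners, which requires $f$ to be smooth and transverse to $I$ in the sense of \cite[Definition~6.1]{Joy}. Transversality at the endpoint $0$ is (3) with $r=1$. So the hypotheses of \cite{Hug} imply ours. We allow $r>1$ because, when $r$ interior nodes separate $\{w_1,w_2\}$ from the boundary, $f$ is a non-zero multiple of the product of their gluing parameters.
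\end{remark}

\subsection{Orientations}
The space $\widetilde\MM(\beta)$ of parametrised disks is oriented by $\s$. We orient $\MM_{k+1,l}(\beta)$ by $(-1)^{k(k+1)/2}$ times the orientation of \cite{ST}, where $z_1,\dots,z_k$ are listed in the opposite order. The standard rules of \cite[Chapter~8]{FOOO} and \cite[Section~2]{ST} then take the following form.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} For $l\geq1$, setting $w_1=0$ and $z_0=1$ identifies the main stratum with an open subset of $\widetilde\MM(\beta)\times(S^1)^k\times D^{l-1}$. It has the product orientation, each circle being oriented anticlockwise. Shifting the boundary labels cyclically by one has sign $(-1)^k$, for any $l$.

\item\label{O2} The boundary is the disjoint union of the \emph{faces}
\[
(-1)^{n+k_1+k_2k_3}\,\MM_{k_1+k_3+2,l_1}(\beta_1)\times_L\MM_{k_2+1,l_2}(\beta_2),
\]
taken over all stable splittings of $\beta$, of the interior points, and of $k=k_1+k_2+k_3$. The node is point $k_1+1$ on the first factor and point $0$ on the second.

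\item\label{O3} Integration over the fibre satisfies $g_*(g^*a\wedge\Xi)=a\wedge g_*\Xi$, and commutes with composition and base change. Integrals are left $R$-linear, so Stokes' theorem reads $\int_Md\Xi=(-1)^{\dim M+|\Xi|+1}\int_{\partial M}\Xi$.
\end{enumerate}

The sign in \ref{O2} can be read off from \ref{O1} by placing $w_1$ on the first disk and $w_2$ on the second. Then $|w_2|$ is an outward coordinate and $\arg w_2$ is the position of the node. Move the former to the front, the latter to position $k_1+1$, and the $k_2$ circles of the second disk to the end. This costs $(n+k)+(k_2+k_3)+k_2k_3\equiv n+k_1+k_2k_3$.

\subsection{$\q$-operations and the Fukaya algebra}
Let $A=A^*(L;R)$ be the differential forms on $L$ with coefficients in $R$. We omit pull-backs along evaluation maps, and often wedge signs. Thus $a_j\in A$ is inserted at $z_j$, and $\eta_j\in A^*(X;R)$ at $w_j$. Define
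\[
\q^\beta_{k,l}(a_1,\dots,a_k;\eta_1,\dots,\eta_l)=(-1)^{\sum_jj|a_j|'}(evb_0)_*(\eta_1\cdots\eta_l\,a_1\cdots a_k).
\]
In the two unstable cases, set $\q^0_{1,0}=d$ and $\q^0_{0,0}=0$. These are the operations of \cite{Hug}. They are obtained from those of \cite{ST} by reversing the boundary inputs, with the Koszul sign, and multiplying by $(-1)^{k-1}$.

Fix a closed, even $\ga\in A^*(X;R)$ and an odd $x\in A$, both of positive valuation. Set
\[
\m_k(a_1,\dots,a_k)=\sum\frac{T^\beta}{l!}\,\q^\beta(x,\dots,x,a_1,x,\dots,x,a_k,x,\dots,x;\ga^{\otimes l}),
\]
summing over $\beta$, $l$ and the number of copies of $x$ in each gap. The sum converges by Gromov compactness. Define the cochain $\CO(\xi)$ by the same formula, with interior inputs $\xi\otimes\ga^{\otimes l}$.

\begin{prop}[{\cite[Propositions~2.4, 3.2 and 3.9]{ST}}]\label{ST}\leavevmode
\begin{enumerate}
\item For all such $\ga$ and $x$, $CF^*(L,L):=(A,\m)$ is a curved, filtered $A_\infty$-algebra with strict unit $1$.
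\item If $c$ is a closed two-form on $X$ with $c|_L=0$, then $\q^\beta_{k,l+1}(\,\cdot\,;c,\,\cdot\,)=\big(\int_\beta c\big)\q^\beta_{k,l}$.
\end{enumerate}
\end{prop}

Let $\xi$ be closed and even. Apply (1) to $\ga+s\xi$, for a new even variable $s$, and take the coefficient of $s$. This shows that $\CO(\xi)$ is an odd, reduced cochain with
\begin{equation}\label{cocycle}
\m\circ\CO(\xi)+\CO(\xi)\circ\m=0.
\end{equation}

\subsection{Quantum TE-structure}
The quantum product is given on forms by
\begin{equation}\label{star}
\eta\star\xi=\sum_{\beta,l}(-1)^{w_\s(\beta)}\frac{Q^{\omega(\beta)}}{l!}(ev_0)_*(\eta\,\xi\,\ga^l),
\end{equation}
where we push forward from $\MM_{l+3}(\beta)$. Here and below, $\ga^l$ means one copy of $\ga$ at each of the last $l$ interior points. Permuting the marked points shows that $\int_X(\eta\star\xi)\wedge\eta'=\int_X\eta\wedge(\xi\star\eta')$.

The orientation of $L$ trivialises $\det_\CC TX$ along $L$. Let $c$ be the Chern form of a unitary connection for which this trivialisation is parallel. Then $[c]=c_1(X)$, $c|_L=0$ and $\int_\beta c=\mu(\beta)/2$. Let $N$ be the $R$-linear operator which multiplies a $p$-form, on $X$ or on $L$, by $p$. Define the closed, even form
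\[
E=c+\ga-\tfrac12N\ga.
\]

\begin{defi}
The quantum TE-structure is $QH^*(X;R)[[u]]=H^*(X;R)[[u]]$, with connection
\begin{equation}\label{quantum}
\nabla_v=v-u^{-1}v(\ga)\star{},\qquad
\nabla_{u\partial_u}=u\partial_u+\tfrac12(N-n)+u^{-1}E\star{}.
\end{equation}
\end{defi}

For Theorem \ref{intro thm} one takes $[\ga]=\sum t_ie_i$, where $\{e_i\}$ is a homogeneous basis of $H^*(X)$ and $t_i$ has the parity of $e_i$. Then $[E]=c_1+\sum(1-\frac12\deg e_i)t_ie_i$ is the usual Euler field.

\subsection{The cyclic open-closed map}
For a form $\rho$ on $\MM_{k+1,l}(\beta)$ and a word $\al=a_0[a_1|\dots|a_k]$, set
\begin{equation}\label{bracket}
\langle\rho,\al\rangle=(-1)^{\sum_jj|a_j|'}\int_{\MM_{k+1,l}(\beta)}\rho\,a_0\cdots a_k.
\end{equation}
The sign makes this multilinear for the shifted parities. When all letters are odd, it is invariant under cyclic relabelling of the boundary points (carrying $\rho$ along), because the orientation and the integrand both change by $(-1)^k$. By Remark \ref{parity}, it is cyclically invariant up to the Koszul sign in general. This sign is $+$ if at most one letter is even.

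If $\rho$ is an expression involving the first one or two interior points, we add $l$ further interior points and write
\[
\cor{\rho}{\al}=\sum_{\beta,l}\frac{T^\beta}{l!}\langle\rho\,\ga^l,\al\rangle.
\]
Let $e^x\al$ be the sum of all words obtained by inserting any number of copies of $x$ after each letter of $\al$. With $\eta$ at $w_1$ and $\xi$ at $w_2$, define
\[
P_\eta(\al)=\cor{\eta}{e^x\al},\qquad P_{\eta,\xi}(\al)=\cor{\eta\,\xi}{e^x\al},
\]
and extend $u$-linearly. By \ref{O3}, $P_\eta(\al)=(-1)^{|\eta||a_0|}\int_La_0\wedge\CO(\eta)(a_1,\dots,a_k)$. This is the open-closed pairing of \cite{Hug}. The following result is proved in Section \ref{analysis}.

\begin{prop}[structure equation]\label{structure}
The functionals $P_\eta$ and $P_{\eta,\xi}$ descend to $CC_*(A)$, and
\begin{equation}\label{chain map}
P_{d\eta}+(-1)^{|\eta|}P_\eta\circ(b+uB)=0.
\end{equation}
For closed, even $\eta$ and $\xi$, there is a functional $G$ on $CC_*(A)$ such that
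\begin{equation}\label{key}
P_{\eta\star\xi}-P_\eta\circ i\{\CO(\xi)\}-uP_{\eta,\xi}=G\circ(b+uB).
\end{equation}
\end{prop}

By \eqref{chain map} and Poincar\'e duality, the next definition makes sense.

\begin{defi}
The cyclic open-closed map is the $R[[u]]$-linear map $\OC^-:HC^-_*(A)\to QH^*(X;R)[[u]]$ such that $\int_X\eta\wedge\OC^-(\al)=P_\eta(\al)$ for all closed $\eta$.
\end{defi}

\begin{thm}\label{main}
Under Assumptions \ref{assumptions}, for any $R$, $\ga$ and $x$ as above, $\OC^-$ is a morphism of pre-TE-structures.
\end{thm}

\begin{proof}
Let $\al$ be a cycle. By Remark \ref{parity} we may assume that $v$ is even, and test against closed, even forms $\eta$ with $v(\eta)=0$. In view of \eqref{quantum}, we have to show
\begin{align}
P_\eta(\nabla_v\al)&=vP_\eta(\al)-u^{-1}P_{\eta\star v(\ga)}(\al),\label{goal v}\\
P_\eta(\nabla_{u\partial_u}\al)&=u\partial_uP_\eta(\al)+\tfrac12P_{(n-N)\eta}(\al)+u^{-1}P_{\eta\star E}(\al).\label{goal u}
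\end{align}
The functional $P_\eta$ vanishes on boundaries. So for closed, even $\xi$ and an even, reduced cochain $\psi$, Proposition \ref{Cartan} and \eqref{key} combine to give
\begin{equation}\label{master}
u^{-1}P_\eta\big(i\{\CO(\xi)+[\m,\psi]\}\al\big)=u^{-1}P_{\eta\star\xi}(\al)-P_{\eta,\xi}(\al)-P_\eta(\LL_\psi\al).
\end{equation}

\emph{The bulk directions.} Regard $v(x)$ as a cochain of length zero. The Leibniz rule gives
\[
v(\m)=\CO(v(\ga))+[\m,v(x)],\qquad
vP_\eta(\al)=P_\eta(v(\al))+P_{\eta,v(\ga)}(\al)+P_\eta(\LL_{v(x)}\al).
\]
Thus \eqref{goal v} follows from \eqref{GGM} and \eqref{master}, with $\xi=v(\ga)$ and $\psi=v(x)$.

\emph{The $u$-direction.} Let $\psi$ be the even, reduced cochain with components $\psi_0=(N-1)x$ and $\psi_1=N$, and no others. Split all forms by their form degree $\deg$. By \eqref{dim}, a term of $\m_k(a_1,\dots,a_k)$ in class $\beta$ has form degree
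\[
(2-k)+\sum_{j=1}^k\deg a_j+\sum(\deg x-1)-\Big(\mu(\beta)+\sum(2-\deg\ga)\Big),
\]
where the unlabelled sums run over the inserted copies of $x$ and $\ga$. Likewise, a term of $P_\eta(a_0[a_1|\dots|a_k])$ vanishes unless
\[
-k+\sum_{j=0}^k\deg a_j+\sum(\deg x-1)=n-\deg\eta+\Big(\mu(\beta)+\sum(2-\deg\ga)\Big).
\]
By Proposition \ref{ST}(2), weighting every term by the quantity in large brackets amounts to inserting $2E$ at one more interior point. The two degree counts therefore say that
\[
\m'=2\,\CO(E)-[\m,\psi],\qquad
P_\eta(\Gamma\al+\LL_\psi\al)=P_{(n-N)\eta}(\al)+2P_{\eta,E}(\al).
\]
Substitute the first equation into \eqref{GGM}, and apply \eqref{master} to $E$ and $-\psi/2$. We find
\[
P_\eta(\nabla_{u\partial_u}\al)=u\partial_uP_\eta(\al)+\tfrac12P_\eta(\Gamma\al+\LL_\psi\al)-P_{\eta,E}(\al)+u^{-1}P_{\eta\star E}(\al).
\]
The second equation turns this into \eqref{goal u}.
\end{proof}

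\section{Analysis of the angle forms}\label{analysis}
This section proves Proposition \ref{structure}. Observe first that $e^x$ intertwines the operators $b$, $B$ and $i\{\CO(\xi)\}$ defined using $x$ with those defined using $x=0$. Indeed, either composite inserts arbitrary strings of $x$ into all gaps, inside and outside the operations. The general case thus follows from the case $x=0$ by composing with $e^x$. \emph{From now on $x=0$.} We compute with words before passing to the reduced complex.

\subsection{Stokes' theorem with a weight}
Let $l\geq1$. On a face $F$ of $\MM_{k+1,l}(\beta)$, call the factor containing $w_1$ the \emph{main part}, and the other factor the \emph{bubble}. If $z_0$ lies on the bubble, we take the node as the zeroth point of the main part. With this convention, $\kappa$ is constant on the bubble and restricts to the map $\kappa$ of the main part.

\begin{lemma}\label{Stokes}
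Let $\rho$ be a smooth form on $\MM_{k+1,l}(\beta)$. Suppose that on each face $F$ it is the product of a form $\rho_F$ on the main part and a list $\eta_F$ of even forms on $X$, inserted at the interior points of the bubble. Let $\al_F$ be obtained from $\al$ by applying the bubble's operation $\q(\,\cdot\,;\eta_F)$ to the letters on the bubble, with the sign from \eqref{Lie}. Then
\[
\langle d\rho,\al\rangle+(-1)^{|\rho|}\Big(\langle\rho,\LL_d\al\rangle+\sum_F\langle\rho_F,\al_F\rangle\Big)=0.
\]
\end{lemma}

\begin{proof}
By Remark \ref{parity}, assume that $\rho$ is even and all letters are odd. The moduli space has dimension $n+k$ modulo $2$, so \ref{O3} gives
\begin{equation}\label{Stokes eq}
\langle d\rho,\al\rangle+\langle\rho,\LL_d\al\rangle=(-1)^n\sum_F\int_F\rho\,a_0\cdots a_k.
\end{equation}
Write $F$ as in \ref{O2}, and let $\rho_1,\rho_2$ be the weights on its two factors. For $i=1,2$, label the $i$th factor starting at the node. Let $y_i\in A$ be the push-forward, along evaluation at the node, of the product of $\rho_i$ and the letters on that factor in clockwise order. Both $y_i$ are even by \eqref{dim}.

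Move the $k_2$ letters on the second factor to the end of the integrand, which cancels the sign $(-1)^{k_2k_3}$ in \ref{O2}. Integrating over the fibres of the projection to the first factor yields
\[
\int_F\rho\,a_0\cdots a_k
=(-1)^{n+k_1}\int\rho_1\,a_0\cdots a_{k_1}\,y_2\,a_{k_1+k_2+1}\cdots a_k
=(-1)^{n+1}\int_Ly_2\wedge y_1.
\]
For the second equality, note that $y_2$ is the only even letter and has position $k_1+1$. So the middle integral is $(-1)^{k_1+1}$ times a bracket \eqref{bracket}, in which we rotate $y_2$ to position $0$.

The right-hand side is symmetric in the two factors, so it does not matter which of them is the bubble. The form $y_i$ of the bubble is the output of $\q(\,\cdot\,;\eta_F)$. Cyclic invariance on the main part therefore gives $\int_Ly_2\wedge y_1=\langle\rho_F,\al_F\rangle$. Now substitute into \eqref{Stokes eq}.
\end{proof}

The main part is always stable, and $\LL_d$ supplies the only non-zero operation whose bubble would be unstable. When we sum over $\beta$ and $l$, the choice of which copies of $\ga$ lie on the bubble splits $T^\beta/l!$ into the corresponding coefficients of the two factors. Hence $\LL_d\al$ and the bubbles whose only interior inputs are copies of $\ga$ add up to $b\al$. For example, the weight $\eta\,\ga^l$ gives
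\begin{equation}\label{Pb}
P_{d\eta}+(-1)^{|\eta|}P_\eta\circ b=0.
\end{equation}

\begin{lemma}\label{unit}
Let $k,l\geq1$, and suppose $a_j=1$ for some $0\leq j\leq k$. If, on the main stratum, $\rho$ is a function times a form pulled back under the map forgetting $z_j$, then $\langle\rho,\al\rangle=0$.
\end{lemma}

\begin{proof}
The integrand is a function times a form pulled back from a space of smaller dimension. Its top-degree part is therefore zero.
\end{proof}

It follows that $P_\eta$ and $P_{\eta,\xi}$ descend to reduced chains, and that
\begin{equation}\label{PB}
P_\eta\circ B=0,\qquad P_\eta\circ B^{1,1}(\phi)=0\quad\text{for every }\phi.
\end{equation}
Together with \eqref{Pb}, this proves \eqref{chain map}.

\subsection{The two angles}
For $l\geq2$, define $\theta=\frac1{2\pi}d\arg f$ away from $Z=f^{-1}(0)$. For $l\geq1$ and $1\leq j\leq k$, let $2\pi\tau_j\in[0,2\pi]$ be the angle swept out by $\kappa$ along the clockwise boundary arc from $z_0$ to $z_j$. Then $\tau_j$ is continuous, and $\kappa(z_j)=e^{-2\pi i\tau_j}$.

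In fact $\tau_j$ is smooth. Replacing $z_j$ by a constant disk which carries only a new point $w_2$ identifies $\MM_{k+1,l}(\beta)$ with a face of $\MM_{k,l+1}(\beta)$, and on this face $f=e^{-2\pi i\tau_j}$.

Since $\kappa$ collapses the bubble to the node, the restrictions of the angles to a face are as follows. In the table, `the point' is $w_2$ for $\theta$, and $z_j$ for $\tau_j$.
\begin{equation}\label{table}
\begin{array}{l|c|c}
&\theta&\tau_j\\\hline
\text{the point is on the main part}&\theta\text{ of the main part}&\tau\text{ of the same point}\\
\text{the point is on the bubble, but $z_0$ is not}&-d\tau_{\mathrm{node}}&\tau_{\mathrm{node}}\\
\text{the point and $z_0$ are on the bubble}&0&0\text{ or }1
\end{array}
\end{equation}
In the last entry, $\tau_j=1$ exactly when the arc from $z_0$ to $z_j$ runs around the main part. Equivalently, $z_j$ precedes $z_0$ among the inputs of the bubble.

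Choose a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. For $0<\epsilon<1$, the form $\theta_\epsilon=\chi(|f|/\epsilon)\theta$ is smooth, and it restricts to the faces by the same rules as $\theta$.

\begin{lemma}\label{residue}
The form $\theta$ is integrable. For even $\eta$ and $\xi$ we have, coefficient by coefficient,
\[
\lim_{\epsilon\to0}\cor{d\theta_\epsilon\,\eta\,\xi}{\al}=P_{\eta\star\xi}(\al).
\]
\end{lemma}

\begin{proof}
In a chart $U\times Y$ from Assumptions \ref{assumptions}(3), we have $\theta=\frac1{2\pi}\sum_id\arg\zeta_i$. This is locally integrable, so $\theta_\epsilon\to\theta$ locally in $L^1$. As currents on $U$, we thus have $d\theta_\epsilon\to d\theta=\sum_i[\zeta_i=0]$. Using a partition of unity and integrating over $Y$ first, we obtain
\[
\int d\theta_\epsilon\wedge\Xi\longrightarrow\int_Z\Xi
\]
for every smooth form $\Xi$. Here the smooth part of $Z$ is co-oriented by $f$.

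A stable map lies in $Z$ exactly when $w_1$ and $w_2$ lie on the same tree of spheres. Up to strata of smaller dimension, $Z$ is therefore the union of the spaces
\begin{equation}\label{Z}
\MM_{k+1,l_1+1}(\beta_1)\times_X\MM_{l_2+3}(\beta_2),
\end{equation}
in which one sphere carries $w_1$, $w_2$ and $l_2$ of the other interior points. We claim that the orientation of $Z$ is $(-1)^{w_\s(\beta_2)}$ times that of \eqref{Z}. Given this, integrating over the fibres of $ev_0$ and summing inserts \eqref{star} at the node, which proves the lemma.

The claimed sign is known (see \cite[Appendix~C]{Hug}), and we include a proof. Put $w_1$, $w_2$ and the node at $0$, $1$ and $\infty$ on the sphere. Put the node and $z_0$ at $0$ and $1$ on the disk. Then $f$ is the gluing parameter, so gluing identifies $Z$ locally with a nearby level set of $f$, preserving orientation. In the coordinates \ref{O1} we have $f=w_2$, and the remaining marked points contribute the same oriented factors before and after gluing. It remains to find the sign for gluing a parametrised sphere to a parametrised disk.

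Recall how $\widetilde\MM(\beta)$ is oriented \cite[Section~8.1]{FOOO}. The structure $\s$ provides an oriented real bundle $V_\s$ on the $3$-skeleton of $X$, with $w_2(V_\s)=w_\s$, and a spin structure on $TL\oplus V_\s$. Trivialising $V_\s$ over a disk thus gives a stable trivialisation of $TL$ along its boundary. Using this, one pinches a circle near the boundary. The linearised operator splits into the trivial operator on a disk, whose kernel is a tangent space of $L$, and an operator on a sphere, whose index has a complex orientation. The other homotopy class of stable trivialisations gives the opposite orientation (see also \cite[Lemma~2.10]{So}).

Now glue in a sphere of class $\beta_2$ at the centre of the disk. If the stable trivialisation is held fixed, only the operator on the pinched-off sphere is affected, and gluing spheres preserves complex orientations. However, the boundary trivialisations of $V_\s$ before and after gluing differ by the clutching function of $V_\s$ on the new sphere. Its class in $\pi_1(SO)=\ZZ/2$ is $w_\s(\beta_2)$, which proves the claim.
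\end{proof}

\subsection{Concluding the proof of the structure equation}
Fix closed, even forms $\eta$ and $\xi$, and put $\phi=\CO(\xi)$. Let $\Phi\al$ be the second sum in \eqref{Lie}, in which $\phi$ does not absorb $a_0$. In each of its terms, call the output of $\phi$ the \emph{marked letter}, and let $\tau$ be the angle of the corresponding boundary point. Define
\[
H(\al)=\cor{\theta\,\eta\,\xi}{\al},\qquad
W(\al)=\cor{\tau\,\eta}{\Phi\al},\qquad
K(\al)=\cor{d\tau\,\eta}{\Phi\al}.
\]
As $\phi$ is reduced, Lemma \ref{unit} shows that $H$ and $W$ descend to $CC_*(A)$. The homotopy will be $G=H-W$. In the next three proofs we take all letters of $\al$ to be odd, using Remark \ref{parity}.

\begin{lemma}\label{Hb}
$H\circ b=K+P_{\eta\star\xi}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Stokes} to the odd weight $\theta_\epsilon\,\eta\,\xi\,\ga^l$, and sum over $\beta$ and $l$. The first row of \eqref{table}, together with $\LL_d$, contributes $\cor{\theta_\epsilon\,\eta\,\xi}{b\al}$. In the second row the bubble carries $\xi$ but not $a_0$, so these faces contribute $-K(\al)$. The third row contributes nothing. Thus
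\[
\cor{d\theta_\epsilon\,\eta\,\xi}{\al}=\cor{\theta_\epsilon\,\eta\,\xi}{b\al}-K(\al).
\]
Let $\epsilon\to0$ and use Lemma \ref{residue}.
\end{proof}

\begin{lemma}\label{Wb}
$W\circ b=K+P_\eta\circ b^{1,1}(\phi)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Stokes} to the even weight $\tau\,\eta\,\ga^l$ and each term of $\Phi\al$, and sum. The result is $K(\al)+S=0$, where $S$ is a sum over the terms of $b\Phi\al$, with weights given by \eqref{table}. Sort these by the block which $\m$ absorbs.
\begin{enumerate}[label=(\roman*)]
\item The block does not contain the marked letter. The weight is still the angle of that letter. These terms are the negatives of the terms of $W(b\al)$ in which $\phi$ and $\m$ absorb disjoint blocks, because both operators are odd.
\item The block contains the marked letter but not $a_0$. The new letter is $(\m\circ\phi)(\dots)$, and the weight is its angle. By \eqref{cocycle}, these terms add up to minus the remaining terms of $W(b\al)$, in which $\phi$ absorbs the output of $\m$.
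\item The block contains both. The angle is $1$ if the marked letter precedes $a_0$ in the block, and $0$ otherwise. These terms add up to $P_\eta(b^{1,1}(\phi)\al)$.
\end{enumerate}
Hence $S=-W(b\al)+P_\eta(b^{1,1}(\phi)\al)$.
\end{proof}

\begin{lemma}\label{HB}
$W\circ B=0$ and $H\circ B=-P_{\eta,\xi}$.
\end{lemma}

\begin{proof}
The first equation is Lemma \ref{unit} with $j=0$. For the second, consider the term $1[a_{i+1}|\dots|a_k|a_0|\dots|a_i]$ of $B\al$, where $0\leq i\leq k$. Relabel cyclically so that $a_0$ has position $0$. The point $z_*$ carrying the unit then has position $i+1$, and in the coordinates \ref{O1} the form $\theta$ becomes $\frac1{2\pi}d\arg(w_2/z_*)$.

Put $\Xi=\eta\,\xi\,\ga^l\,a_0\cdots a_k$. The signed integrand in \eqref{bracket} is
\[
(-1)^{i+1}\theta\wedge\Xi=(-1)^{k-i}\,\Xi\wedge\theta.
\]
Moving the circle of $z_*$ to the end in \ref{O1} also costs $(-1)^{k-i}$. So we integrate $\Xi\wedge\theta$, first over an arc of positions of $z_*$, oriented anticlockwise, and then over the main stratum of $\MM_{k+1,l+2}(\beta)$. As $i$ varies, these arcs fill the circle once. The integral of $\theta$ around this circle is $-1$, which gives the result.
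\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Only \eqref{key} remains. With $G=H-W$, Lemmas \ref{Hb}, \ref{Wb} and \ref{HB} give
\[
G\circ(b+uB)=P_{\eta\star\xi}-P_\eta\circ b^{1,1}(\phi)-uP_{\eta,\xi}.
\]
By \eqref{PB}, $P_\eta\circ b^{1,1}(\phi)=P_\eta\circ i\{\CO(\xi)\}$.
\end{proof}

\end{document}
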